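\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\def\q{{\bf q}}\def\x{{\bf x}}\def\bv{{\bf v}}\def\w{{\bf w}}
\def\R{\mathbb{R}}\def\m{\mathfrak{m}}
\def\X{\mathcal{X}}\def\K{\mathcal{K}}\def\Cone{\mathcal{C}}
\def\F{\mathcal{F}}\def\T{\mathcal{T}}\def\I{\mathcal{I}}
\def\E{\mathcal{E}}\def\W{\mathcal{W}}\def\G{\mathcal{G}}

\title[The relativistic BGK equation]{Existence and non-uniqueness of weak solutions to the relativistic BGK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35Q75, 35Q20, 35A02, 82C40}
\keywords{BGK, Marle model, Relativistic kinetic theory, Non-uniqueness, H-theorem}

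\begin{abstract}
The relativistic BGK equation of Marle is shown to have a global weak solution for every nonnegative integrable datum, with no assumption on entropy, energy or spatial moments. The solution is unique for continuous data with polynomial decay and no vacuum. In the presence of vacuum uniqueness fails: we construct a smooth, compactly supported datum with a continuum of bounded solutions, all of which satisfy the local conservation laws and the exact entropy balance.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the Cauchy problem for the relativistic BGK equation with large data. We ask which initial distributions give rise to a global solution, and whether they determine it.

The model of Bhatnagar, Gross and Krook \cite{BGK} replaces Boltzmann's collision integral by a relaxation towards local equilibrium. Its relativistic version due to Marle \cite{Marle} reads, with all physical constants set to one,
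\begin{equation}\label{model}
\partial_t f+\frac{\q}{q^0}\cdot\nabla_\x f=\frac{J_f-f}{q^0},\qquad q^0=\sqrt{1+|\q|^2}.
\end{equation}
Here $f(t,\x,\q)\ge0$ is the density of particles with position $\x\in\R^3$ and momentum $\q\in\R^3$, and $J_f$ is the J\"uttner equilibrium for which collisions preserve particle number, momentum and energy.

For the classical BGK model, Perthame \cite{Perthame} obtained global solutions under moment and entropy bounds. Weighted $L^\infty$ estimates, and uniqueness under a lower bound on the density, are due to Perthame and Pulvirenti \cite{PP}; see also \cite{Mischler}, and \cite{ZH} for $L^p$ estimates. Lee, Park and Yun \cite{LPY} showed that exponentially weighted norms can blow up instantly. Recent large-data results cover the Fermi--Dirac model \cite{CHS} and a density-dependent collision frequency in a slab \cite{CS}.

In the relativistic setting, the equilibrium parameters of \eqref{model} were determined in \cite{BCNS}, solutions near equilibrium were built in \cite{BNU}, and steady solutions in a slab in \cite{HY}. Bounded solutions of the Anderson--Witting model are studied in \cite{Hwang}. To our knowledge, the most general large-data result for \eqref{model} is that of Calvo, Jabin and Soler \cite{CJS}. They construct a weak solution with nonincreasing $\int f\log f$ provided that
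\begin{equation}\label{CJS}
\int_{\R^6}(1+q^0+|\x|+\log f^0)f^0\,d\q\,d\x<\infty .
\end{equation}

Our first aim is to remove \eqref{CJS}. Integrability of $f^0$, even locally in $\x$, is enough for existence. Moreover the conservation laws and the H-theorem hold for every weak solution, as identities, whenever the corresponding quantities are finite initially. One would then like the problem to be well posed. We prove uniqueness in the absence of vacuum, and we show that it is false in general, even for $f^0\in C_c^\infty(\R^6)$. We know of no earlier example of non-uniqueness for the classical or the relativistic BGK equation; only the latter is treated here.

The work closest to our counterexample is OpenAI's proof of non-uniqueness for the hard-sphere Boltzmann equation \cite{OA1,OA2}. We share its general plan: cold opposite streams are placed at geometrically decreasing scales, and an unperturbed approximation is compared with one carrying a vanishing, adjustable seed. There the datum has unbounded amplitude, and the collision frequency is singular near $t=0$. In \eqref{model} the collision frequency is at most one. The instability comes instead from the sensitivity of $J_f$ at low temperature, and this is what allows smooth data.

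Section \ref{sec:2} contains the notation, three estimates on $J_f$ and the statements. An approximating scheme is studied in Section \ref{sec:3}, the entropy in Section \ref{sec:4}, and the passage to the limit in Section \ref{sec:5}. Section \ref{sec:6} proves uniqueness without vacuum and Section \ref{sec:7} gives the counterexample.

\section{Preliminaries and statement of the results}\label{sec:2}
\subsection{General conventions}
Positive constants $c,C$ may change from line to line. The metric has signature $(+,-,-,-)$ and $\mathbb M_1=\{(q^0,\q):\q\in\R^3\}$ is the mass shell. We write
\[
\bv=\q/q^0,\qquad d\sigma=d\q/q^0,\qquad D=\partial_t+\bv\cdot\nabla_\x .
\]
The measure $\sigma$ is Lorentz invariant. The map $\q\mapsto\bv$ is a $1$-Lipschitz diffeomorphism onto the unit ball, and $d\q=(q^0)^5d\bv$. For $w=(w^0,\w)\in\mathbb M_1$ we set $\bv_w=\w/w^0$ and
\[
e_w(q)=w_\mu q^\mu-1,
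\]
which is the kinetic energy of a particle as seen from $w$.

\begin{Lemma}
For $w,u,q\in\mathbb M_1$ we have
\begin{gather}
\tfrac12|\bv-\bv_w|^2\le e_w(q)\le\tfrac12|\q-\w|^2,\label{quad}\\
e_w(q)\le2\big(e_w(u)+e_u(q)+e_w(u)e_u(q)\big).\label{triangle}
\end{gather}
\end{Lemma}
\begin{proof}
The first line follows from $2e_w(q)=|\q-\w|^2-(q^0-w^0)^2$ and from
\[
\frac{w_\mu q^\mu}{w^0q^0}=\frac12\Big(|\bv-\bv_w|^2+\frac1{(q^0)^{2}}+\frac1{(w^0)^{2}}\Big)\ge\frac12|\bv-\bv_w|^2+\frac1{w^0q^0}.
\]
For the second, let $A=e_w(u)$, $B=e_u(q)$ and work in the rest frame of $u$. Then $e_w(q)\le A+B+AB+\sqrt{A(B+2)\,B(A+2)}$, and the root is at most $A+B+AB$.
\end{proof}

\subsection{Matter quantities}
For $0\le g\in L^1(\R^3_\q)$ let
\begin{gather*}
a=\int g\,d\sigma,\qquad N^\mu=\int q^\mu g\,d\sigma,\\
T^{\mu\nu}=\int q^\mu q^\nu g\,d\sigma,\qquad S^\mu=-\int q^\mu g\log g\,d\sigma,
\end{gather*}
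the last two when they converge. A subindex shows the dependence on $g$ when needed. If $g\ne0$ we define
\[
n=\sqrt{N^\mu N_\mu},\qquad u^\mu=N^\mu/n,\qquad\theta=n/a-1 .
\]
For every $w\in\mathbb M_1$,
\begin{equation}\label{ebar}
\bar e_w:=\frac1a\int e_w\,g\,d\sigma=\theta+e_w(u)+\theta\,e_w(u).
\end{equation}
In particular $\theta=\bar e_u>0$, and $\theta$ plays the role of a temperature. Thus the moment vector $\m_g=(a,N^\mu)$ lies in the open cone
\[
\K=\{(a,N^\mu)\in\R^5:\ a>0,\ N^0>0,\ N^\mu N_\mu>a^2\}.
\]
Note that $N^0=\|g\|_{L^1_\q}$ and $|\m_g-\m_h|\le C\|g-h\|_{L^1_\q}$.

\subsection{J\"uttner equilibria}
For each $\m\in\K$ there is exactly one $\beta>0$ such that
\[
J=\frac n{M(\beta)}\exp(-\beta u_\mu q^\mu),\qquad M(\beta)=\int_{\R^3}\exp(-\beta q^0)\,d\q,
\]
has moment vector $\m$, see \cite{BCNS}. We denote by $J_g$ the equilibrium with moments $\m_g$, and set $J_0=0$. Then $J_{\lambda g}=\lambda J_g$ for $\lambda\ge0$, and
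\begin{equation}\label{cancel}
\int(J_g-g)\,d\sigma=0,\qquad\int q^\mu(J_g-g)\,d\sigma=0 .
\end{equation}
The derivative $d\theta/d\beta$ is minus the variance of $e_u$ under $J\,d\sigma/a$, so it does not vanish. Hence $\m\mapsto J$ is smooth from $\K$ to $L^1_\q$.

\begin{Lemma}\label{shape}
Let $g\neq0$, $Y=e_u/\theta$, $\hat Y=\max(1,Y)$ and $V=\theta^{3/2}(1+\theta)^{1/2}$. With universal constants, and for all $w\in\mathbb M_1$ and measurable $h\ge0$,
\begin{gather}
c\,\frac aV\exp(-2Y)\le J_g\le C\,\frac aV\exp(-Y),\label{twosided}\\
\int h(Y)\,d\sigma\le CV\int_0^\infty h(y)(1+y)\,dy,\label{volume}\\
e_w\le2\bar e_w\hat Y,\qquad q^0\le2\,(N^0/a)\,\hat Y.\label{tails}
\end{gather}
\end{Lemma}
\begin{proof}
The image of $\sigma$ under $X=e_u$ is $4\pi\omega(X)\,dX$ with $\omega=\sqrt{X(X+2)}$. Thus $J_g=a\exp(-\beta X)/Z$, where $Z=4\pi\int_0^\infty\exp(-\beta X)\,\omega\,dX$. An integration by parts shows that $\beta\theta$ is the mean of $1+X\omega'/\omega$ under $J_g\,d\sigma/a$. Since $X\omega'/\omega=(X+1)/(X+2)$, we get $3/2\le\beta\theta\le2$. Moreover $\omega(\theta y)/\omega(\theta)$ lies between $y$ and $\sqrt y$, and $\theta\omega(\theta)$ is comparable to $V$. This gives \eqref{twosided} and \eqref{volume}. The first part of \eqref{tails} follows from \eqref{triangle} and \eqref{ebar}, and the second from the first with $w=(1,{\bf 0})$.
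\end{proof}

The next result contains the bounds on the nonlinearity that we need. The second is the relativistic form of the estimate in \cite{PP}. The first is a version, for all convex functions at once, of the $L^p$ bounds known for the Maxwellian \cite{ZH}. Convex energy weights, related to the third, are used for another purpose in \cite{CS}.

\begin{Proposition}\label{compare}
Let $0\le g\in L^1_\q$, $g\ne0$.
\begin{enumerate}
\item There is a universal $\kappa\ge2$ such that, for every convex function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$,
\[
\int\Phi(J_g/\kappa)\,d\sigma\le\int\Phi(g)\,d\sigma .
\]
\item If $\alpha>3$, then $\|(q^0)^\alpha J_g\|_\infty\le C(\alpha)\|(q^0)^\alpha g\|_\infty$.
\item Let $p\ge1$, $\epsilon>0$ and $\phi(z)=z\min(1,z/\epsilon)^{p-1}$. If $g=g_1+g_2$ with $g_i\ge0$, and $a_1=a_{g_1}$, then with $C$ universal
\[
\frac{a_1}a\int\phi(e_w)J_g\,d\sigma\le(Cp)^p\int\phi(e_w)g_1\,d\sigma+C\,\frac{a_1}a\int e_wg_2\,d\sigma .
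\]
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Let $B=\{Y\le2\}$. As $\int Yg\,d\sigma=a$, Lemma \ref{shape} gives
\begin{equation}\label{half}
a/2\le\int_Bg\,d\sigma,\qquad\sigma(B)\le CV .
\end{equation}
Put $z=a/(2\sigma(B))$. By Jensen's inequality, $\int\Phi(g)\,d\sigma\ge\frac a2\,\Phi(z)/z$. By \eqref{twosided}, $J_g\le\kappa z$ for some universal $\kappa\ge2$. Hence $\Phi(J_g/\kappa)\le(J_g/\kappa)\,\Phi(z)/z$, and we integrate.

(2) Let $A=\|(q^0)^\alpha g\|_\infty$ and $b=N^0/a$. Each of the sets $\{q^0\le b/4\}$ and $\{q^0\le bY/4\}$ contributes at most $ab/4$ to $\int q^0g\,d\sigma=ab$. Using \eqref{volume} and $\alpha>3$,
\[
\frac{ab}2\le A\int(b\hat Y/4)^{1-\alpha}d\sigma\le C(\alpha)Ab^{1-\alpha}V .
\]
So $ab^\alpha/V\le C(\alpha)A$, and we conclude by \eqref{twosided} and \eqref{tails}.

(3) We may assume $a_1>0$. The function $\phi(z)/z$ is nondecreasing and at most one, and $\phi(yz)\le y^p\phi(z)$ for $y\ge1$. Let $b_1=a_1^{-1}\int e_wg_1\,d\sigma$ and $b_2=a^{-1}\int e_wg_2\,d\sigma$. Then $\bar e_w\le b_1+b_2$, and \eqref{tails} yields
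\[
\phi(e_w)\le\phi(4b_1\hat Y)+\phi(4b_2\hat Y)\le(8\hat Y)^p\phi(b_1/2)+4b_2\hat Y .
\]
Lemma \ref{shape} gives $\int\hat Y^pJ_g\,d\sigma\le(Cp)^pa$ for all $p\ge1$. It remains to note that
\[
\int\phi(e_w)g_1\,d\sigma\ge\frac{\phi(b_1/2)}{b_1/2}\int_{\{e_w\ge b_1/2\}}e_wg_1\,d\sigma\ge a_1\phi(b_1/2).\qedhere
\]
\end{proof}

\subsection{Weak solutions}
Let $\X=L^1_{loc}(\R^3_\x;L^1(\R^3_\q))$. A nonnegative function belongs to $\X$ exactly when its particle current $N^\mu$ is locally integrable.

\begin{Definition}
A weak solution with datum $0\le f^0\in\X$ is a function $0\le f\in C([0,\infty);\X)$ with $f(0)=f^0$ that satisfies \eqref{model} in the sense of distributions.
\end{Definition}

Since $\|J_f\|_{L^1_\q}=\|f\|_{L^1_\q}$, the collision term is locally integrable. By the linear theory of transport, the definition is equivalent to
\begin{equation}\label{duhamel}
f=\F f^0+\T(J_f/q^0),
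\end{equation}
where
\begin{gather*}
\F f^0=e^{-t/q^0}f^0(\x-t\bv,\q),\\
\T S=\int_0^te^{-(t-s)/q^0}S(s,\x-(t-s)\bv,\q)\,ds .
\end{gather*}

Let $B_R$ be a ball of radius $R$ with any centre, and $\Cone_R=\{(t,\x):0\le t<R,\ \x\in B_{R-t}\}$ the cone over it. If $0\le g\in C([0,\infty);\X)$ and $Dg\in L^1_{loc}([0,\infty);\X)$, then $g$ is absolutely continuous along almost every characteristic. Integrating along each one until it leaves the cone, we get
\begin{equation}\label{cone}
\int_{B_{R-t}}\!\int g(t)\,d\q\,d\x\le\int_{B_R}\!\int g(0)\,d\q\,d\x+\int_0^t\!\!\int_{B_{R-s}}\!\int Dg\,d\q\,d\x\,ds .
\end{equation}
In particular, if $\int Dg\,d\q\le0$, the spatial support of $g$ spreads with speed at most one.

\subsection{Main results and comments on the proofs}
\begin{Theorem}\label{exist}
For every $0\le f^0\in\X$ there is a global weak solution of \eqref{model}. Every weak solution has the following properties.
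\begin{enumerate}
\item We have $\partial_\mu N^\mu=0$, and also $\partial_\mu T^{\mu\nu}=0$ if $q^0f^0\in\X$. If $f^0\in L^1(\R^6)$, then $f\in C([0,\infty);L^1(\R^6))$ and $\int f\,d\q\,d\x$ is constant. The same holds for $q^\mu f$ if $q^0f^0\in L^1(\R^6)$.
\item For $\kappa$ and $\Phi$ as in Proposition \ref{compare}, $\int_{\R^6}\Phi(e^{-\kappa t}f(t))\le\int_{\R^6}\Phi(f^0)$. In particular $\|f(t)\|_{L^p}\le e^{\kappa t}\|f^0\|_{L^p}$ for $1\le p\le\infty$.
\item If $f^0\log f^0\in\X$, then
\[
\partial_\mu S^\mu=\mathscr D:=\int(J_f-f)(\log J_f-\log f)\,d\sigma\ge0 .
\]
If $f^0$ and $f^0\log f^0$ belong to $L^1(\R^6)$, then $H(t)=\int_{\R^6}f\log f$ is defined in $[-\infty,\infty)$ and $H(t)=H(0)-\int_0^t\!\int\mathscr D\,d\x\,ds$.
\end{enumerate}
\end{Theorem}
Condition \eqref{CJS} implies $f^0\log f^0\in L^1(\R^6)$, so this contains the theorem of \cite{CJS}.

\begin{Theorem}\label{unique}
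Let $f^0\ge0$ be continuous, with $(q^0)^\alpha f^0$ bounded on $B_R\times\R^3$ for some $\alpha>3$ and every $R$. If $f^0(\x,\cdot)\not\equiv0$ for every $\x$, the weak solution is unique.
\end{Theorem}

\begin{Theorem}\label{nonunique}
There exists $0\le f^0\in C_c^\infty(\R^6)$ with the following property. For every $T>0$ there is a continuum of global weak solutions with datum $f^0$, no two of which coincide on $[0,T]$. These solutions have compact support in $\x$ at each time and satisfy $f\le C(\alpha)e^{C(\alpha)t}(q^0)^{-\alpha}$ for every $\alpha>3$.
\end{Theorem}

By Theorem \ref{exist}, neither the local conservation laws nor the entropy balance select one of these solutions. By Theorem \ref{unique}, adding $\delta\exp(-|\x|^2-q^0)$ to the datum restores uniqueness for every $\delta>0$.

The existence proof follows the pattern of truncation and averaging of \cite{Perthame,CJS}. Compactness comes from Proposition \ref{compare}(1) in place of the entropy. The scheme therefore need not respect the balance laws, which are recovered from the limit equation, as in \cite{CHS}.

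The idea of the counterexample is as follows. Two trains of thin, cold beams slide past each other. The $k$-th beam passes the much heavier $(k-1)$-th one at a time $t\approx16^{-k}$, across a gap $d$ slightly smaller than $t^{3/2}$. If it is still cold, almost nothing crosses the gap. If it has been heated to temperature $(d/t)^2$, a fraction $t$ of its particles does cross. These carry kinetic energy of order one per particle, so they heat a beam that is heavier by a factor of order $t^3/d^2\gg1$. A signal can thus climb from $k=\infty$ to $k$ of order one, or be absent altogether.

\section{An approximating scheme}\label{sec:3}
\subsection{A priori estimates}
\begin{Lemma}\label{apriori}
Let $0\le f\in C([0,\infty);\X)$ solve $Df=(\chi J_f-f)/q^0$ with datum $f^0$, where $\chi=\chi(t,\x)\in[0,1]$ is measurable. Then, for $0\le t<R$ and $\Phi$ as in Proposition \ref{compare},
\[
\int_{B_{R-t}}\!\int f(t)\le\int_{B_R}\!\int f^0,\qquad
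\int_{B_{R-t}}\!\int\Phi(e^{-\kappa t}f(t))\le\int_{B_R}\!\int\Phi(f^0),
\]
the integrals being taken with respect to $d\q\,d\x$.
\end{Lemma}
\begin{proof}
The first bound follows from \eqref{cancel} and \eqref{cone}. For the second, by monotone convergence we may take $\Phi$ Lipschitz and $C^1$. Let $g=e^{-\kappa t}f$. Since $q^0\ge1$,
\[
Dg\le\frac{J_g}{q^0}-\kappa g\le\frac\kappa{q^0}\Big(\frac{J_g}\kappa-g\Big).
\]
As $\Phi$ is convex and nondecreasing, $D\Phi(g)\le\kappa\,(\Phi(J_g/\kappa)-\Phi(g))/q^0$. Proposition \ref{compare}(1) gives $\int D\Phi(g)\,d\q\le0$, and we apply \eqref{cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(1)--(2)]
Take $\chi=1$ and let $R\to\infty$. This gives (2), and $\|f(t)\|_{L^1}\le\|f^0\|_{L^1}$. For $\psi=1$ or $\psi=q^\mu$ we have $D(\psi f)=\psi(J_f-f)/q^0$. The right-hand side has $L^1_\q$ norm at most $2N^0$, and its integral in $\q$ vanishes by \eqref{cancel}. Integration along characteristics gives (1).
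\end{proof}

\subsection{The truncated relaxation operator}
For $\ell\in\mathbb N$ choose a smooth function $\chi_\ell:\K\to[0,1]$, homogeneous of degree zero, whose restriction to $\K\cap\{N^0=1\}$ has compact support. We require that $\chi_\ell=1$ on any given compact subset of $\K$ for large $\ell$. The approximate problem is
\begin{equation}\label{approx}
Df=\frac{\tilde J_\ell[f]-f}{q^0},\qquad\tilde J_\ell[f]=\chi_\ell(\m_f)J_f .
\end{equation}

\begin{Proposition}\label{scheme}
For each $0\le f^0\in\X$, \eqref{approx} has a unique nonnegative solution in $C([0,\infty);\X)$. Two solutions satisfy
\begin{equation}\label{stab}
\int_{B_{R-t}}\!\int|f-g|(t)\le e^{C(\ell)t}\int_{B_R}\!\int|f^0-g^0| .
\end{equation}
If $\alpha>3$ and $(q^0)^\alpha f^0\le A$ on $B_R\times\R^3$, then, uniformly in $\ell$,
\begin{equation}\label{weighted}
(q^0)^\alpha f\le Ae^{C(\alpha)t}\quad\text{on }\Cone_R\times\R^3 .
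\end{equation}
\end{Proposition}
\begin{proof}
Extended by zero, $\m\mapsto\chi_\ell(\m)J$ is homogeneous of degree one and smooth from $\R^5\setminus\{0\}$ to $L^1_\q$. It is therefore globally Lipschitz, and
\[
\|\tilde J_\ell[f]-\tilde J_\ell[g]\|_{L^1_\q}\le C(\ell)\|f-g\|_{L^1_\q}.
\]
Hence the Picard iterates $f^{(i+1)}=\F f^0+\T(\tilde J_\ell[f^{(i)}]/q^0)$, $f^{(0)}=0$, converge on every cone. Estimate \eqref{stab} follows from \eqref{cone} and Gronwall's lemma. By Proposition \ref{compare}(2) and induction, every iterate satisfies \eqref{weighted}.
\end{proof}

\section{The entropy balance}\label{sec:4}
In this section $f$ is any weak solution with $f^0\log f^0\in\X$, and we prove Theorem \ref{exist}(3). Let $h(z)=z\log z$, with positive and negative parts $h^\pm$.

The function $h^+$ is convex and $h^+(\lambda z)\le\lambda h^+(z)+z\lambda\log\lambda$ for $\lambda\ge1$. By Lemma \ref{apriori} and Proposition \ref{compare}(1), $h^+(f)$ and $h^+(J_f)/q^0$ are bounded in $\X$ on bounded time intervals. The function $h^-$ is subadditive and satisfies
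\[
h^-(e^{-\tau}z)\le h^-(z)+\tau z\quad(\tau\ge0),\qquad h^-(z)\le q^0z+e^{-q^0}.
\]
We apply the first inequality to $\F f^0$ and the second to $\T(J_f/q^0)$, whose product with $q^0$ is $\T J_f\in C([0,\infty);\X)$. So $h^-(f)$ is also bounded in $\X$ on bounded time intervals.

Let $P=(1+\log f)(J_f-f)/q^0$, with $P=0$ where $f=J_f=0$. By convexity $q^0P\le h(J_f)-h(f)$, so that $P^+\in L^1_{loc}([0,\infty);\X)$. Along almost every characteristic we have $Df\ge-f$. Thus $f$ vanishes at most on an initial interval, where $J_f=0$ a.e., and is positive afterwards. The chain rule and monotone convergence show that the increments of $h(f)$ along the characteristic are the integrals of $P$. Therefore $P^-$ is locally integrable as well, and $Dh(f)=P$.

Where $J_f\ne0$, $\log J_f$ is an affine function of $q^\mu$. So $\int(1+\log J_f)(J_f-f)\,d\sigma=0$ by \eqref{cancel}, and $\int P\,d\q=-\mathscr D$. This is the local balance.

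Suppose now that $f^0,h(f^0)\in L^1(\R^6)$. Then $h^+(f)$ is bounded in $L^1(\R^6)$ on bounded time intervals. Let $\eta$ be Lipschitz and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\varphi_\pm=\eta((|\x|\pm t)/R)$. We have $0\le\mp D\varphi_\pm\le C/R$, whence
\[
h(f)D\varphi_-\le Ch^+(f)/R,\qquad h(f)D\varphi_+\ge-Ch^+(f)/R .
\]
Testing $Dh(f)=P$ with $\varphi_-$ and with $\varphi_+$, and letting $R\to\infty$, we obtain the two inequalities in
\[
\int h^+(f(t))+\int_0^t\!\!\int\mathscr D=\int h^-(f(t))+H(0).
\]
Both sides may be $+\infty$. This is the global balance. \qed

\section{Passing to the limit}\label{sec:5}
We use the averaging lemma of \cite{GLPS} in the following form. If $G$ and $DG$ belong to $L^2(\R^4\times\{|\bv|<1\};dt\,d\x\,d\bv)$ and $\psi$ is bounded, then
\begin{equation}\label{average}
\Big\|\int G\,\psi(\bv)\,d\bv\Big\|_{H^{1/2}(\R^4)}\le C\|\psi\|_\infty\big(\|G\|_{L^2}+\|DG\|_{L^2}\big).
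\end{equation}

\begin{Proposition}\label{compact}
Let $f_i$ solve \eqref{approx} with $\ell=\ell_i\to\infty$ and with data $f_i^0\to f^0$ in $\X$. Then a subsequence converges in $C([0,T];\X)$, for every $T$, to a weak solution with datum $f^0$.
\end{Proposition}
Taking $f_i^0=f^0$ completes the proof of Theorem \ref{exist}.

\begin{proof}
Fix $R$ and let $S_i=\tilde J_{\ell_i}[f_i]/q^0$. By \eqref{cancel} and Lemma \ref{apriori},
\[
\int_{\Cone_R}\!\int q^0S_i\le R\int_{B_R}\!\int f_i^0\le C(R).
\]
Proposition \ref{compare}(1) and Lemma \ref{apriori}, with $\Phi(z)=(z-A)_+$, give
\[
\int_{\Cone_R}\!\int(S_i-\kappa e^{\kappa R}A)_+\le\kappa e^{\kappa R}R\int_{B_R}\!\int(f_i^0-A)_+ .
\]
The right-hand side tends to zero as $A\to\infty$, uniformly in $i$. Consequently, on $\Cone_R\times\R^3$ and for any $\delta>0$, we can write $S_i=S_i'+S_i''$, where $\|S_i''\|_{L^1}\le\delta$ and the $S_i'$ are uniformly bounded with a common compact support. In particular $(S_i)$ is weakly relatively compact in $L^1$.

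By \eqref{average}, the moments of $\T S_i'$ are bounded in $H^{1/2}$, hence relatively compact in $L^1(\Cone_R)$. The moments of $\T S_i''$ are $O(R\delta)$ in $L^1(\Cone_R)$, and those of $\F f_i^0$ converge. After a diagonal extraction, we have on every cone
\[
S_i\rightharpoonup S,\qquad f_i\rightharpoonup f:=\F f^0+\T S,\qquad\m_{f_i}\to\m_f\ \text{ in }L^1\text{ and a.e.}
\]

Take a point $(t,\x)$ at which the moments converge. If $f(t,\x,\cdot)\ne0$, then $\m_f\in\K$. Hence $\chi_{\ell_i}(\m_{f_i})=1$ for large $i$ and $S_i\to J_f/q^0$ in $L^1_\q$. If $f(t,\x,\cdot)=0$ the same holds, because $\|S_i\|_{L^1_\q}\le N^0_{f_i}\to0$. Since $\|S_i-J_f/q^0\|_{L^1_\q}\le N^0_{f_i}+N^0_f$ and this bound converges in $L^1(\Cone_R)$, we obtain $S_i\to J_f/q^0$ in $L^1(\Cone_R\times\R^3)$. Thus $f$ satisfies \eqref{duhamel}, and the convergence of $f_i$ is strong and locally uniform in time.
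\end{proof}

\section{Uniqueness in the absence of vacuum}\label{sec:6}
We prove Theorem \ref{unique}. Let $f$ be a solution obtained from the scheme, so that \eqref{weighted} holds, and fix $R$. In this section constants depend on $f^0$ and $R$.

On $\Cone_R$ both $f$ and $N^0$ are bounded, and \eqref{half} gives $a\le CV$. Thus a positive lower bound on $a$ gives one on $\theta$, and confines $\m_f$ to a compact subset of $\K$.

The function $\int\F f^0\,d\sigma$ is continuous and positive at $t=0$. So there is $t_0>0$ such that $a\ge c$ on $\Cone_R\cap\{t\le t_0\}$. On that set $J_f\ge c$ for $|\q|\le1$. By \eqref{duhamel}, $f\ge c$ for $|\q|\le1$ on $\Cone_R\cap\{t\ge t_0\}$. Hence $\m_f$ stays in a compact subset of $\K$ on the whole cone.

Let $g$ be any weak solution with the same datum. On $\Cone_R$ we have
\[
\|J_f-J_g\|_{L^1_\q}\le C|\m_f-\m_g|\le C\|f-g\|_{L^1_\q}.
\]
Indeed, when $|\m_f-\m_g|$ is small this follows from the smoothness of $\m\mapsto J$. Otherwise it follows from $N_f^0+N_g^0\le C+|\m_f-\m_g|$. Now \eqref{cone} and Gronwall's lemma give $f=g$ on $\Cone_R$. \qed

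\section{Non-uniqueness}\label{sec:7}
\subsection{The beams}
We first work with \emph{planar} solutions, that is, solutions independent of $x_3$. We write $x=(x_1,x_2)$, and spatial integrals are over $\R^2$.

The construction depends on a constant $\Lambda\ge1$, fixed in Subsection \ref{sub:active}, and on an integer $k_0$, taken large once $\Lambda$ is fixed. The constants $c,C$ below do not depend on $\Lambda$, $k_0$, or the indices $k,K$. For $k\ge k_0$ let
\begin{gather*}
t_k=16^{-k},\qquad G_k=k^{1/4},\qquad\nu_k=(t_k/G_k)^{1/2},\qquad d_k=t_k\nu_k,\\
m_{k_0}=1,\qquad m_{k+1}=\Lambda m_k/G_k,\qquad\rho_k=m_k/(t_kd_k).
\end{gather*}
The numbers $t_k$, $d_k$, $m_k$ and $\rho_k$ are the length, thickness, mass and density of the $k$-th beam, and $\nu_k$ is the transverse speed needed to cross a gap. For $k_0$ large,
\begin{equation}\label{param}
\begin{gathered}
m_{k+1}\le m_k/2,\qquad t_km_{k+1}=\Lambda m_k\nu_k^2,\\
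16t_k\le\nu_k\le1/16,\qquad64\le d_k/d_{k+1}\le128 .
\end{gathered}
\end{equation}

Let $\iota_k=(-1)^k$ and $\bv_k=(\iota_k/2,0,0)$, and let $w_k\in\mathbb M_1$ have velocity $\bv_k$. The coordinate moving with this velocity is
\[
\xi_k(t,x)=t/2-\iota_kx_1 .
\]
We have $\xi_k+\xi_{k+1}=t$, and $(t,x_1)\mapsto(\xi_k,\xi_{k+1})$ preserves area.

Fix $\zeta\in C_c^\infty((1,2);[0,1])$ with $\zeta=1$ on $[\frac98,\frac{15}8]$, and let $I=[\frac54,\frac74]$. Fix $0\le\psi\in C_c^\infty(\{|\q|<1\})$ with integral one, and let $\psi_k(\q)=t_k^{-3}\psi((\q-\w_k)/t_k)$. The beams and the seeds are
\begin{align*}
b_k&=\rho_k\,\zeta(-\iota_kx_1/t_k)\,\zeta(x_2/d_k)\,\psi_k(\q),\\
b_k^*&=2\rho_k\nu_k^2\,\zeta(-\iota_{k+1}x_1/t_{k+1})\,\zeta(x_2/d_k)\,\psi_{k+1}(\q).
\end{align*}
Their masses are at most $m_k$ and $m_k\nu_k^2$. For $K\ge k_0$ and $\lambda\in[0,1]$ we set
\[
F^0=\sum_{k\ge k_0}b_k,\qquad F^0_{K,\lambda}=\sum_{k=k_0}^Kb_k+\lambda b_K^* .
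\]
The $C^r$ norms of $b_k$ and $b_k^*$ are at most $C(r)^km_k$, and $m_k$ decays faster than any geometric sequence. Hence $F^0\in C_c^\infty(\R^2\times\R^3)$, and $F^0_{K,\lambda}\to F^0$ in every $C^r$ as $K\to\infty$, uniformly in $\lambda$.

The datum $F^0_{K,\lambda}$ vanishes for $2t_k\le|x_1|\le16t_k$. By finite speed of propagation, any planar solution with this datum vanishes for $6t_k<|x_1|<12t_k$ and $t\le4t_k$. Therefore, for $k\le K$:
\begin{equation}\label{cluster}
\begin{gathered}
\text{for $t\le4t_k$, the restriction of $f$ to $|x_1|\le6t_k$ is a solution,}\\
\text{with datum }\textstyle\sum_{j=k}^Kb_j+\lambda b_K^* .
\end{gathered}
\end{equation}

The signal is detected in the part of the $k$-th beam that the next one is passing:
\[
Q_k=\{(t,x):\ \xi_k\in t_kI,\ \ t_{k+1}\le\xi_{k+1}\le2t_{k+1},\ \ x_2\in d_kI\}.
\]
We have $|Q_k|=t_k^2d_k/64$, and on $Q_k$ we have $t_k\le t\le2t_k$ and $|x_1|\le t_k$. Define
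\[
\Sigma_k(t,x)=\int_{\{|\bv-\bv_{k+1}|\le1/4\}}f\,d\sigma,\qquad\I_k[f]=\int_{Q_k}\Sigma_k\,dt\,dx .
\]

\begin{Proposition}\label{quiet}
Every planar solution with datum $F^0_{K,0}$ satisfies $\I_k[f]\le\exp(-k^{3/2})$ for $k_0\le k\le K$.
\end{Proposition}
\begin{Proposition}\label{active}
Every planar solution with datum $F^0_{K,1}$ satisfies $\I_k[f]\ge\exp(-k^{5/4})$ for $k_0\le k\le K$.
\end{Proposition}

These two bounds are uniform in $K$, and they imply the theorem by an intermediate value argument.

\begin{proof}[Proof of Theorem \ref{nonunique}]
Take $\zeta_0\in C_c^\infty(\R;[0,1])$ equal to one on $[-3,3]$, and let $f^0=\zeta_0(x_3)F^0$. Given $T$, fix $k\ge k_0$ with $2t_k\le T$, and any $z$ with
\[
\exp(-k^{3/2})<z<\exp(-k^{5/4}).
\]
Let $F^\ell_{K,\lambda}$ solve \eqref{approx} with datum $F^0_{K,\lambda}$. It is planar by uniqueness. For each $K\ge k$, Propositions \ref{compact}, \ref{quiet} and \ref{active} provide $\ell_K\ge K$ such that
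\[
\I_k[F^{\ell_K}_{K,0}]<z<\I_k[F^{\ell_K}_{K,1}].
\]
By \eqref{stab}, $\I_k[F^{\ell_K}_{K,\lambda}]$ is continuous in $\lambda$, so it equals $z$ for some $\lambda=\lambda_K$.

Let $f_K$ solve \eqref{approx} with $\ell=\ell_K$ and datum $\zeta_0(x_3)F^0_{K,\lambda_K}$. By \eqref{stab} again, $f_K=F^{\ell_K}_{K,\lambda_K}$ for $t\le1$ and $|x_3|\le1$. By Proposition \ref{compact}, a subsequence of $f_K$ converges to a weak solution $f$ with datum $f^0$, and
\[
\int_0^1\I_k[f(\cdot,x_3,\cdot)]\,dx_3=z .
\]
Different values of $z$ give solutions that differ on $[0,T]$. The remaining assertions follow from \eqref{weighted} and \eqref{cone}.
\end{proof}

\subsection{Upper bounds without the seed}
We prove Proposition \ref{quiet}. Let $f$ be a planar solution with datum $F^0_{K,0}$. Denote by $w_\pm$ and $\bv_\pm$ the values of $w_j$ and $\bv_j$ for $\iota_j=\pm1$, and let $e_\pm=e_{w_\pm}$.

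\medskip\noindent{\em Labelling the particles by their train.} Let $f^0_\pm$ be the sum of the $b_j$ with $j\le K$ and $\iota_j=\pm1$. We claim that $f=f_++f_-$, where $f_\pm\ge0$ have data $f_\pm^0$ and solve
\begin{equation}\label{tag}
Df_\pm=\frac1{q^0}\Big(\frac{a_\pm}aJ_f-f_\pm\Big),\qquad a_\pm=\int f_\pm\,d\sigma .
\end{equation}
Here $a=a_f$, and the quotient is zero where $a=0$. Indeed, the Picard iterates of this linear problem, started from zero, increase and have sum at most $f$. So they converge to solutions $f_\pm$. The remainder $f-f_+-f_-\ge0$ solves the same equation with zero datum. The right-hand side has zero integral in $\q$, so the remainder vanishes by \eqref{cone}.

For the same reason, $f_+=0$ for $x_1>t$ and $f_-=0$ for $x_1<-t$. Hence only the strip $|x_1|\le t$ contributes to the overlap
\[
\mathcal O(t)=\int\min(a_+,a_-)\,dx,\qquad\Omega(t)=\int_0^t\mathcal O(s)\,ds .
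\]
As $F^0_{K,0}$ vanishes for $|x_1|\le16t_{K+1}$, we have $\Omega(4t_{K+1})=0$.

\medskip\noindent{\em Two functionals.} Fix $k\le K$ and consider $t\le4t_k$. Take $\phi$ as in Proposition \ref{compare}(3), with
\[
p=\lceil\sqrt k\,\rceil,\qquad\sqrt{2\epsilon}=\nu_k/32 .
\]
Let $\Gamma_\pm(t)$ be the union of the rectangles $\{\xi_j\in[t_j,2t_j],\ x_2\in[d_j,2d_j]\}$ over all $j\ge k$ with $\iota_j=\pm1$. This set moves with velocity $\bv_\pm$. Put
\[
\delta_\pm(t,x)=\big(\operatorname{dist}(x,\Gamma_\pm(t))-t\sqrt{2\epsilon}\big)_+
\]
and
\[
\E=\sum_\pm\int_{|x_1|\le6t_k}\!\int\phi(e_\pm)f_\pm\,d\q\,dx,\qquad
\W=\sum_\pm\int_{|x_1|\le6t_k}\!\int\delta_\pm^2f_\pm\,d\q\,dx .
\]
By \eqref{cluster}, no boundary terms appear when these are differentiated.

On the support of $b_j$ with $j\ge k$ we have $e_{w_j}\le t_k^2/2$ by \eqref{quad}. Also $t_k^2/(2\epsilon)=1024\,t_kG_k\le\exp(-2k)$ for $k_0$ large. Since the total mass is at most $2$,
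\[
\E(0)\le2\epsilon\exp(-2kp)\le\varepsilon_k:=\exp(-2k^{3/2}).
\]
By \eqref{triangle}, $e_\pm\le C(1+e_\mp)\le C(1+\phi(e_\mp))$, so that
\[
\frac{a_\pm}a\int e_\pm f_\mp\,d\sigma\le C\min(a_+,a_-)+C\int\phi(e_\mp)f_\mp\,d\sigma .
\]
Then \eqref{tag} and Proposition \ref{compare}(3) give
\[
\E'\le(Cp)^p\,\E+C\,\mathcal O .
\]
It is important that the coefficient of $\mathcal O$ does not depend on $p$. For $k_0$ large we have $(Cp)^pt_k\le1$, and therefore
\begin{equation}\label{Ebound}
\E(t)\le C(\varepsilon_k+\Omega(t)),\qquad t\le4t_k .
\end{equation}

Collisions do not change $\W$, because its weight is independent of $\q$. By \eqref{quad}, and since $\phi(z)=z$ for $z\ge\epsilon$,
\[
D\delta_\pm\le\big(|\bv-\bv_\pm|-\sqrt{2\epsilon}\big)_+\le\sqrt{2\phi(e_\pm)} .
\]
Thus $\W'\le2\sqrt{2\W\E}$. As $\W(0)=0$, we obtain
\begin{equation}\label{Wbound}
\W(t)\le Ct_k^2(\varepsilon_k+\Omega(t)),\qquad t\le4t_k .
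\end{equation}

\medskip\noindent{\em Closing the estimate.} Let $4t_{k+1}\le t\le4t_k$. We claim that $\Gamma_+(t)$ and $\Gamma_-(t)$ are at distance at least $d_k/2$. Consider two rectangles with indices $k\le i<j$ of opposite parity. If $i=k$, they are separated in $x_2$ by at least $d_k-2d_{k+1}\ge d_k/2$. If $i>k$, they have already passed each other, and are separated in $x_1$ by at least $t-2t_i-2t_j\ge t_{k+1}\ge d_k$.

Since $t\sqrt{2\epsilon}\le d_k/8$, it follows that $\max(\delta_+,\delta_-)\ge d_k/8$ everywhere. Hence
\[
\Omega'=\mathcal O\le64\,\W/d_k^2\le C\nu_k^{-2}(\varepsilon_k+\Omega)\quad\text{on }[4t_{k+1},4t_k].
\]
Recalling that $t_k\nu_k^{-2}=G_k$, we get
\[
\varepsilon_k+\Omega(4t_k)\le\exp(CG_k)\big(\varepsilon_k+\Omega(4t_{k+1})\big).
\]
We iterate from $\Omega(4t_{K+1})=0$ and use $\sum_{i\le j}G_i\le j^{5/4}$. For $k_0$ large this gives
\begin{equation}\label{Obound}
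\varepsilon_k+\Omega(4t_k)\le\sum_{j\ge k}\exp(Cj^{5/4}-2j^{3/2})\le\exp\big(-\tfrac32k^{3/2}\big).
\end{equation}

Finally, suppose that $\iota_k=1$; the other case is symmetric. On $Q_k$ we have $x\in\Gamma_+(t)$, so $\delta_-\ge d_k/8$. If $|\bv-\bv_-|\le1/4$, then $e_+\ge1/4$ and $\phi(e_+)\ge1/4$. By \eqref{Ebound}, \eqref{Wbound} and \eqref{Obound}, for $k_0$ large,
\[
\I_k[f]\le\int_{t_k}^{2t_k}\Big(4\E+\frac{64\,\W}{d_k^2}\Big)dt\le CG_k\exp\big(-\tfrac32k^{3/2}\big)\le\exp(-k^{3/2}).
\]
This proves Proposition \ref{quiet}. \qed

\subsection{Lower bounds with the seed}\label{sub:active}
We prove Proposition \ref{active}. Let $f$ be a planar solution with datum $F^0_{K,1}$, and let $\gamma=1/32$. We show, by descending induction on $k$, the following property.

\smallskip
$(P_k)$ \emph{There is a measurable set $E_k\subset[t_{k+1},2t_{k+1}]$ with $|E_k|\ge\gamma t_{k+1}$ such that $\Sigma_k\ge\rho_k\nu_k^2$ a.e. on $Q_k\cap\{\xi_{k+1}\in E_k\}$.}
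\smallskip

This suffices. Indeed $m_k\ge k^{-k/4}$, so $(P_k)$ implies, for $k_0$ large,
\[
\I_k[f]\ge\gamma\rho_k\nu_k^2|Q_k|=\gamma m_kt_k\nu_k^2/64\ge\exp(-k^{5/4}).
\]

Up to time $2t_K$, a free particle of the seed deviates from motion at velocity $\bv_{K+1}$ by at most $2t_Kt_{K+1}\le\min(t_{K+1},d_K)/8$. On $Q_K\cap\{\xi_{K+1}\in t_{K+1}I\}$ we thus have
\[
f\ge\F b_K^*=2\rho_K\nu_K^2\,e^{-t/q^0}\psi_{K+1}.
\]
Since $e^{-t/q^0}/q^0\ge1/2$ on the support of $\psi_{K+1}$, $(P_K)$ holds with $E_K=t_{K+1}I$. We now assume $(P_k)$ with $k_0<k\le K$ and prove $(P_{k-1})$.

\medskip\noindent{\em Step 1: the temperature of the $k$-th beam.} Let $f^c\ge0$ be the restriction of $f$ to $|x_1|\le6t_k$, minus $\sum_{j=k}^K\F b_j$. By \eqref{cluster} and the conservation laws, for $\Psi=1$ or $\Psi=e_{w_k}$ and $t\le2t_k$,
\[
\iint\Psi f^c\,d\q\,dx=\sum_{j=k}^K\iint\Psi\,(1-e^{-t/q^0})\,b_j\,d\q\,dx+\iint\Psi\,b_K^*\,d\q\,dx .
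\]
We have $e_{w_k}\le t_k^2$ on the support of $b_k$, and $e_{w_k}\le C$ on the other supports. By \eqref{param},
\begin{equation}\label{collided}
\iint f^c\,d\q\,dx\le Ct_km_k,\qquad\iint e_{w_k}f^c\,d\q\,dx\le C\Lambda m_k\nu_k^2 .
\end{equation}

Up to time $2t_k$, a free particle of $b_j$ with $j\ge k$ deviates from motion at velocity $\bv_j$ by at most $2t_k^2\le d_k/8$. Hence $\F b_j=0$ on $Q_k$ for $j>k$, and
\begin{equation}\label{onQ}
f=\rho_ke^{-t/q^0}\psi_k+f^c\quad\text{on }Q_k .
\end{equation}
We integrate \eqref{collided} over $t_k\le t\le2t_k$ and apply Chebyshev's inequality. There is a set $Z\subset Q_k$ with $|Z|\le\gamma|Q_k|/4$ such that, on $Q_k\setminus Z$,
\[
\rho_k/2\le a\le C\rho_k,\qquad\bar e_{w_k}\le C\Lambda\nu_k^2 .
\]
By \eqref{ebar} and \eqref{quad}, on this set $\theta\le C\Lambda\nu_k^2$ and, for $k_0$ large, $|\bv_u-\bv_k|\le1/4$.

Let $\G=(Q_k\setminus Z)\cap\{\xi_{k+1}\in E_k\}$. We use the inequality
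\[
a\theta\ge\frac12\int|\bv-\bv_u|^2f\,d\sigma
\]
twice at points of $\G$. The particles counted by $\Sigma_k$ satisfy $|\bv-\bv_u|\ge1/2$, so $a\theta\ge\rho_k\nu_k^2/8$. The first term of \eqref{onQ} gives $a\theta\ge\frac14\rho_k(|\bv_u-\bv_k|-t_k)_+^2$. Since $t_k\le\nu_k$, we conclude that
\begin{equation}\label{temperature}
c\nu_k^2\le\theta\le C\Lambda\nu_k^2,\qquad|\bv_u-\bv_k|\le C\sqrt\theta\qquad\text{on }\G .
\end{equation}

At a point of $\G$, consider the velocities with
\begin{equation}\label{box}
|v_1-\iota_k/2|\le\sqrt\theta,\qquad|v_2|\le20\nu_k,\qquad|v_3|\le\sqrt\theta .
\end{equation}
They satisfy $|\bv-\bv_k|\le C\sqrt\theta\le1/4$ for $k_0$ large. The map $\bv\mapsto\q$ is Lipschitz on $\{|\bv|\le3/4\}$, so \eqref{quad} and \eqref{temperature} give $e_u\le C\theta$. By \eqref{twosided},
\begin{equation}\label{Jlower}
J_f\ge c\rho_k\theta^{-3/2}\quad\text{on $\G$, for $\bv$ as in \eqref{box}.}
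\end{equation}
The constant here does not depend on $\Lambda$.

\medskip\noindent{\em Step 2: crossing the gap.} Let $(t,x)\in Q_{k-1}$ and $(s,y)\in\G$, so that $14t_k\le t-s\le32t_k$. Define $(v_1,v_2)=(x-y)/(t-s)$. Then
\[
|v_2|\le\frac{2d_{k-1}}{14t_k}\le20\nu_k,\qquad
|v_1-\iota_k/2|=\frac{|\xi_k(t,x)-\xi_k(s,y)|}{t-s}.
\]
Put $r(s,y)=t_k\sqrt{\theta(s,y)}$. The first two conditions in \eqref{box} hold whenever $|\xi_k(t,x)-\xi_k(s,y)|\le r(s,y)$.

We insert \eqref{Jlower} into \eqref{duhamel} and use $d\q/(q^0)^2\ge d\bv=(t-s)^{-2}dy\,dv_3$. After integrating in $v_3$ we find, for a.e. $(t,x)\in Q_{k-1}$,
\[
\Sigma_{k-1}(t,x)\ge\frac{c\rho_k}{t_k^2}\int_\G\frac1{\theta(s,y)}\,{\bf 1}_{\{|\xi_k(t,x)-\xi_k(s,y)|\le r(s,y)\}}\,ds\,dy .
\]
Introduce the function of one variable
\[
\Pi(\xi)=\frac{t_k}{|Q_k|}\int_\G\frac1{2r(s,y)}\,{\bf 1}_{\{|\xi-\xi_k(s,y)|\le r(s,y)\}}\,ds\,dy .
\]
It is supported in $[t_k,2t_k]$, because $r\le t_k/4$ for $k_0$ large. The upper bound on $\theta$ in \eqref{temperature} gives $\Sigma_{k-1}\ge c\Lambda^{-1/2}\rho_kt_k\,\Pi(\xi_k)$. Moreover $\rho_kt_k\ge m_k/d_{k-1}=\Lambda\rho_{k-1}\nu_{k-1}^2$. Hence, with a universal constant $c_*$,
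\begin{equation}\label{gain}
\Sigma_{k-1}\ge c_*\Lambda^{1/2}\rho_{k-1}\nu_{k-1}^2\,\Pi(\xi_k)\quad\text{a.e. on }Q_{k-1}.
\end{equation}
We now fix $\Lambda\ge1$ so that $c_*\Lambda^{1/2}\gamma/20\ge1$.

\medskip\noindent{\em Step 3: the size of the set that is reached.} Let $E_{k-1}=\{\Pi\ge\gamma/20\}$. By \eqref{gain}, it remains to show that $|E_{k-1}|\ge\gamma t_k$.

For $\xi'\in t_kI$, the section $Q_k\cap\{\xi_k=\xi'\}$ is a rectangle in the variables $(\xi_{k+1},x_2)$. The condition $\xi_{k+1}\in E_k$ holds on a fraction at least $\gamma$ of it. The set $Z$ occupies a fraction larger than $\gamma/2$ for at most half of the values of $\xi'$. So there is $A\subset t_kI$ with $|A|\ge t_k/4$ such that $\G$ occupies a fraction at least $\gamma/2$ of every section over $A$.

Suppose that $|E_{k-1}|<\gamma t_k$. The centred Hardy--Littlewood maximal operator on $\R$ is of weak type $(1,1)$ with constant at most $2$. Thus the maximal function of ${\bf 1}_{E_{k-1}}$ exceeds $1/2$ on a set of measure at most $4\gamma t_k=t_k/8$. Removing this set from $A$ leaves a set $A'$ with $|A'|\ge t_k/8$. At least half of every interval centred in $A'$ lies outside $E_{k-1}$. By Fubini's theorem,
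\[
\int_{\R\setminus E_{k-1}}\Pi\,d\xi\ge\frac{t_k}2\,\frac{|\G\cap\{\xi_k\in A'\}|}{|Q_k|}\ge\frac{t_k}2\cdot\frac\gamma2\cdot\frac{|A'|}{t_k/2}\ge\frac{\gamma t_k}{16}.
\]
But $\Pi$ is supported in an interval of length $t_k$ and is smaller than $\gamma/20$ outside $E_{k-1}$. This is a contradiction. Hence $(P_{k-1})$ holds, which proves Proposition \ref{active} and completes the proof of Theorem \ref{nonunique}. \qed

\end{document}
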